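# Good Lossy Codes Identify the Source: The Price of Universality for Sources with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider universal variable-rate lossy coding of stationary sources with memory, and ask whether a code that compresses well must also reveal the source. The answer is affirmative, at every positive rate under squared error, for $k$-parameter families obtained by passing a weakly dependent process through an unknown linear filter. These include ARMA models with any innovation law that has four moments. A single estimator, applied to the reproduction of *any* $n$-block code whose Lagrangian is within $\Delta$ of the Shannon limit, recovers almost every parameter with error $O\big(\sqrt{\Delta+(\log n)^4/n}\big)$. We deduce the lossy counterpart of Rissanen's converse: the price of universality is $(k/2)\log n$ nats per block, up to $O(\log\log n)$. No formula for the rate-distortion function is needed. For finite-alphabet Markov and hidden Markov sources with positive transition probabilities, we prove that the process achieving the Hamming rate-distortion function is unique at every slope, and that the empirical distribution of every good code converges to it.

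## I. Introduction

In lossless coding, compression and statistical modeling cannot be separated. For a regular $k$-parameter family, Rissanen [1] showed that a universal code need lose only $(k/2)\log n$ nats per block, and that no code loses appreciably less for most parameter values. The converse holds because the decoder sees the data and can therefore estimate the parameter.

In lossy coding the decoder sees only a reproduction, which the designer is free to choose. Chou, Effros and Gray [2] proved the analogue of Rissanen's upper bound under regularity conditions. Raginsky [3], [4] constructed codes that compress and identify at the same time, with redundancy $O(\sqrt{V_n\log n/n})$ per letter, where $V_n$ is a Vapnik–Chervonenkis dimension. He remarked that it is unclear how to recover a model from the output of a rate-distortion code, viewed the slower rate as a cost of identification, and left lower bounds open. This suggests two questions:

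1. Does every good lossy code identify the source, even if it was not designed to?
2. Is $(k/2)\log n$ necessary for a code that is asked only to compress?

For memoryless finite-alphabet sources there are converses by Merhav [5] and by Yang and Zhang (see the account in [6]). Weissman and Ordentlich [7] proved that the empirical distribution of a good code converges when the source is memoryless or meets the Shannon lower bound, provided that the optimal test channel is unique. For other sources with memory the test channel is rarely known. It is unknown even for the binary Markov source above Gray's critical distortion [8], [9]. Recent finite-blocklength results [9]–[11] concern a known source. We are not aware of a converse matching [2] for sources with memory at all distortion levels.

We answer both questions affirmatively for filter families under squared error. For these families identification is forced by compression, so it carries no separate cost in the leading term. For finite alphabets we extend the theorem of [7] to all distortion levels, and we prove the uniqueness instead of assuming it.

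The main new step is Proposition 4.2, which turns second-order smoothness of the distortion-rate Lagrangian into concentration of a random variable. We also use Csiszár's duality [12], Kraft's inequality as in the pointwise converses of Kontoyiannis [13], the block comparison of Wyner and Ziv [14], and Rissanen's counting argument. The uniqueness proof adapts the Lanford–Ruelle variational principle [15] and the Aizenman–Wehr idea of taking limits of free-energy increments [16].

Section II fixes notation, and Section III states the conditions and results. Sections IV and V contain the proofs, Section VI gives examples, and Section VII lists open problems. Two lemmas on the dual problem are proved in the Appendix.

## II. Preliminaries

### A. Sources

A source is a stationary process $\{X_i\}_{i\in\mathbb Z}$ with law $P$. Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_p$ for the $L^p$ norm, $\operatorname{sd}$ for standard deviation, and $\nu(f)$ for $\int f\,d\nu$. A random variable $Z$ is *subnormalized* if $\mathbb Ee^Z\le1$. In that case $\mathbb EZ_+\le1$ and $\|Z_+\|_2\le\sqrt2$.

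Let $\mathbb A$ be the Banach algebra of functions $a(\omega)=\sum_ja_je^{-ij\omega}$ with real coefficients and finite norm $\|a\|_{\mathbb A}=\sum_j(1+|j|)|a_j|$. Its elements are continuously differentiable. By Wiener's lemma, $1/a\in\mathbb A$ whenever $a\in\mathbb A$ has no zeros. Let $\mathbb A_+$ be the set of strictly positive functions in $\mathbb A$. A subset of $\mathbb A_+$ is *bounded* if $\|w\|_{\mathbb A}$ and $\max(1/w)$ are bounded on it.

Let $\mathsf S_n$ be the cyclic shift on $\mathbb R^n$, and put $\mathsf T_n(a)=\sum_ja_j\mathsf S_n^j$. This circulant matrix has eigenvalues $a(2\pi j/n)$, and $\mathsf T_n(ab)=\mathsf T_n(a)\mathsf T_n(b)$. For $y\in\mathbb R^n$ with sample mean $\bar y$, the *periodogram* $\nu_y$ is the measure on the circle that puts mass $n^{-2}|\sum_ty_te^{-2\pi ijt/n}|^2$ at $2\pi j/n$, for $1\le j<n$. For real-valued $u\in\mathbb A$,
$$
y^T\mathsf T_n(u)y=n\,\nu_y(u)+n\,u(0)\bar y^2. \tag{1}
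$$

### B. Codes

An $n$-block code $C^n$ consists of a countable prefix-free set of binary strings, an encoder that selects a string $s$, and a decoder that outputs $Y=Y_1^n=\varphi(s)$. The encoder may use the past of the source and private randomness. Lengths $\ell(s)$ are in nats, so $\sum_se^{-\ell(s)}\le1$.

Fix a distortion function $\rho$ and a multiplier $\lambda>0$. Define
$$
L_P(C^n)=\frac1n\mathbb E\Big\{\sum_{i=1}^n\rho(X_i,Y_i)+\lambda\ell\Big\},\qquad \widehat L^n_P=\inf_{C^n}L_P(C^n).
$$
Memory and randomness do not lower $\widehat L^n_P$, since the best encoder for a given codebook minimizes the cost pointwise. The *redundancy* of a code, in nats per block, is
$$
r_P(C^n)=(n/\lambda)\big(L_P(C^n)-\widehat L^n_P\big).
$$

Let $F^n_P$ be the infimum of $\lambda I(X_1^n;V_1^n)+\mathbb E\sum_i\rho(X_i,V_i)$ over test channels. The *distortion-rate Lagrangian* is $L_P=\lim_n F^n_P/n=\min_R\{D_P(R)+\lambda R\}$. We have
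$$
nL_P\le F_P^n\le n\widehat L^n_P\le F^n_P+\lambda\log(1+F_P^n/\lambda)+4\lambda. \tag{2}
$$
The first two inequalities are standard [17]. The last follows from the strong functional representation lemma [18]: $V$ is a function of $X_1^n$ and an independent variable $Z$, with $H(V|Z)\le I+\log_2(I+1)+4$ in bits. One fixes the best value of $Z$ and uses a Shannon code.

### C. Rate-distortion duality

The following is classical [12], [17].

**Lemma 2.1.** Suppose either that the alphabets are finite, or that $U\in\mathbb R^n$ has finite fourth moments and $d(u,v)=(u-v)^TW(u-v)$ with $W$ positive definite. Put $Z_Q(u)=\int e^{-d(u,v)}Q(dv)$. Some probability measure $Q$ maximizes $\mathbb E\log Z_Q(U)$, and $Q$ is a maximizer if and only if
$$
\mathbb E\{e^{-d(U,v)}/Z_Q(U)\}\le1\quad\text{for all }v.
$$
All maximizers give the same $Z_Q(U)$ almost surely. The infimum of $I(U;V)+\mathbb Ed(U,V)$ equals $-\mathbb E\log Z_Q(U)$, and the test channel $e^{-d(u,v)}Q(dv)/Z_Q(u)$ attains it.

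## III. Statement of results

Let $\rho(x,y)=(x-y)^2$, and let $\Lambda\subset\mathbb R^k$ be open. For $\theta\in\Lambda$, the source $P_\theta$ is the law of
$$
X^\theta_i=m_\theta+\sum_ja_{\theta,j}\,\xi_{i-j},
$$
where $\xi$ is a fixed stationary process. Put $w_\theta=|a_\theta|^2$, and write $L_\theta$ for $L_{P_\theta}$, and so on.

*Condition 1.* The process $\xi$ has zero mean and finite fourth moment. On some probability space there is a copy $\tilde\xi_1^\infty$ of $\xi_1^\infty$, independent of $\xi^0_{-\infty}$, with $\sum_{i\ge1}\|\tilde\xi_i-\xi_i\|_4<\infty$.

This is trivial for i.i.d. $\xi$. Berbee's maximal coupling [19] gives $\mathbb P(\tilde\xi_i\ne\xi_i)\le\beta(i)$. By Hölder's inequality, the condition therefore holds for $\beta$-mixing processes with $\beta(i)=O(i^{-r})$ and $p$ finite moments, provided that $r(1/4-1/p)>1$. It implies summable covariances, so $\xi$ has a bounded spectral density $S_\xi$. No probability density is assumed.

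*Condition 2.* The map $\theta\mapsto(m_\theta,a_\theta)\in\mathbb R\times\mathbb A$ is twice continuously differentiable, and $a_\theta$ has no zeros.

*Condition 3.* The map $\theta\mapsto(m_\theta,w_\theta)$ is one-to-one and has an injective derivative. The functions $w_\theta$ and $\partial w_\theta/\partial\theta_j$ are real-analytic in $\omega$.

At low rates a code may discard whole frequency bands. Analyticity ensures that any remaining band still determines the filter gain. Define
$$
\psi(\theta)=\operatorname{Var}_\theta(X_0)-L_\theta,\qquad\Lambda_+=\{\theta\in\Lambda:\psi(\theta)>0\}.
$$
Thus $\Lambda_+$ is the set where positive rate is worthwhile at slope $\lambda$. Outside $\Lambda_+$ the constant reproduction $m_\theta$ is optimal, and it says nothing about the filter. Since Gaussian sources are the hardest to compress for a given spectrum [17], $\Lambda_+$ contains every $\theta$ with $\max_\omega w_\theta S_\xi>\lambda/2$.

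Given a compact $\Theta\subset\Lambda$, let $\widehat\theta_n(y)$ be any maximizer over $\vartheta\in\Theta$ of
$$
J_y(\vartheta)=\nu_y(\log w_\vartheta)-(\bar y-m_\vartheta)^2-\psi(\vartheta). \tag{3}
$$
This estimator uses the reproduction alone and needs no knowledge of the code.

**Theorem 3.1.** Assume Conditions 1–3.

(a) For every $\theta\in\Theta\cap\Lambda_+$ and every sequence of codes with $L_\theta(C^n)\to L_\theta$, we have $\widehat\theta_n(Y)\to\theta$ in probability.

(b) For Lebesgue-almost every $\theta\in\Theta\cap\Lambda_+$ there is a constant $c_\theta$ such that, for all $n\ge2$, all codes $C^n$ and all $u>0$,
$$
P_\theta\big\{|\widehat\theta_n(Y)-\theta|>u\epsilon\big\}\le\frac{c_\theta}{u},\qquad\text{where }\ \epsilon^2=L_\theta(C^n)-L_\theta+\frac{(\log n)^4}{n}.
$$

**Theorem 3.2.** Assume Conditions 1–3.

(a) For every sequence of codes and every compact $\Theta\subset\Lambda_+$, the Lebesgue measure of
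$$
B_n=\Big\{\theta\in\Theta:\ r_\theta(C^n)\le\frac k2\log n-(3k+2)\log\log n\Big\}
$$
tends to zero. In particular, $\limsup_n r_\theta(C^n)/\log n\ge k/2$ for almost every $\theta\in\Lambda_+$.

(b) There are zero-memory codes $C^n_*$ such that, for almost every $\theta\in\Lambda$,
$$
r_\theta(C^n_*)\le\frac k2\log n+\frac k2\log\log n+O(1).
$$

Part (a) asks nothing of the code except compression. Part (b) uses the two-stage construction of [2]. The new point there is that it needs neither densities nor any hypothesis on the optimal quantizers. By Theorem 3.1, these codes also identify $\theta$ to within $O((\log n)^2/\sqrt n)$ in probability. We measure identification in the parameter, whereas [4] uses the variational distance between $n$-dimensional marginals.

For the last result, let the alphabets be finite and $\rho$ finite-valued. Call a stationary joint law $\pi$ with first marginal $P$ *optimal* if $\lambda\lim_NN^{-1}I(X_1^N;Y_1^N)+\mathbb E\rho(X_0,Y_0)=L_P$.

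**Theorem 3.3.** Suppose that the matrix $K(x,y)=e^{-\rho(x,y)/\lambda}$ has linearly independent columns. Suppose also that every letter has positive probability and that, for some $c_0$ and all strings,
$$
\big|\log P(x_1^{n+n'})-\log P(x_1^n)-\log P(x_{n+1}^{n+n'})\big|\le c_0. \tag{4}
$$
Then there is exactly one optimal law $\pi^*$, and it is ergodic. If $L_P(C^n)\to L_P$, then for every $N$ the empirical distribution of the $N$-blocks of $(X_1^n,Y_1^n)$ converges in probability to the $N$-dimensional marginal of $\pi^*$.

## IV. Proof of Theorems 3.1 and 3.2

### A. The main idea

Coding $X^\theta$ under squared error is essentially the same as coding $\xi$ with the error weighted in frequency by $w_\theta$. The gain from coding is convex in the weight. By Alexandrov's theorem, it is therefore smooth to second order at almost every $\theta$.

The gain is the mean of a random variable that is nearly additive over blocks and nearly convex in the weight. These two properties force its increments to concentrate. Kraft's inequality then transfers the concentration to the periodogram of any good code. Finally, a code whose output locates $\theta$ must spread its Kraft sum over about $n^{k/2}$ parameter cells.

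After rescaling the source we may take $\lambda=1$. The letter $c$ denotes constants that do not depend on $n$ or on the code.

### B. The block gain

Put $\gamma_W(u,v)=2u^TWv-v^TWv=u^TWu-(u-v)^TW(u-v)$. With $Q$ as in Lemma 2.1, define
$$
G(U,W)=\log\int e^{\gamma_W(U,v)}Q(dv).
$$
Then
$$
\mathbb E\,e^{\gamma_W(U,v)-G(U,W)}\le1\quad\text{for all }v, \tag{5}
$$
$$
\mathbb EG(U,W)=\sup_V\{\mathbb E\gamma_W(U,V)-I(U;V)\}. \tag{6}
$$
Lemma 2.1 also shows that $G(AU,W)=G(U,A^TWA)$ for invertible $A$, and that $G((U,U'),W\oplus W')=G(U,W)+G(U',W')$ for independent $U$ and $U'$.

For $w\in\mathbb A_+$, put $G_n(w)=G(\xi_1^n,\mathsf T_n(w))$.

**Lemma 4.1.** For each $w$ there is a number $\Psi(w)$, and for each finite combination $\Sigma_n=\sum_i\alpha_iG_n(w_i)$ there is a number $\sigma_\Sigma\le c\sum_i|\alpha_i|$, such that for all $n$
$$
|\mathbb EG_n(w)-n\Psi(w)|\le c,\qquad|\operatorname{sd}(\Sigma_n)-\sigma_\Sigma\sqrt n|\le c\sum_i|\alpha_i|.
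$$
The constants are uniform over bounded subsets of $\mathbb A_+$.

*Proof.* The permutation matrices $\mathsf S_{n+n'}^j$ and $\mathsf S_n^j\oplus\mathsf S_{n'}^j$ differ in at most $2|j|$ rows. Hence the absolute values of the entries of $\mathsf T_{n+n'}(w)-\mathsf T_n(w)\oplus\mathsf T_{n'}(w)$ sum to at most $4\|w\|_{\mathbb A}$. Use Condition 1 to replace $\xi_{n+1}^{n+n'}$ by a copy independent of $\xi_1^n$. Lemma A.1 gives
$$
\|G_{n+n'}(w)-G_n(w)-G'_{n'}(w)\|_2\le c,
$$
where the family $G'_{n'}(\cdot)$ is a copy of $G_{n'}(\cdot)$ independent of $G_n(\cdot)$. The means are thus additive up to $c$, which gives the first claim.

For $s_n=\operatorname{sd}(\Sigma_n)$ we get
$$
|s_{n+n'}-(s_n^2+s_{n'}^2)^{1/2}|\le c':=c\sum_i|\alpha_i|.
$$
Taking $n'=n$ shows that $v_n=\lim_j2^{-j/2}s_{2^jn}$ exists and that $|v_n-s_n|\le3c'$. Applying the inequality to $2^jn$ and $2^jn'$ gives $v_{n+n'}^2=v_n^2+v_{n'}^2$, so $v_n=v_1\sqrt n$. Finally, $\|G_1(w)\|_2\le c$ by Lemma A.1 with $U'=0$, which bounds $\sigma_\Sigma=v_1$. ∎

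By (6) and Lemma A.1, $\Psi$ is convex, and on bounded sets it is Lipschitz for the supremum norm. The weighted Lagrangian $\frac1{2\pi}\int wS_\xi\,d\omega-\Psi(w)$ is nonnegative and nondecreasing in $w$. Hence
$$
\Psi(w)\le\frac1{2\pi}\int wS_\xi\,d\omega,\qquad\Psi(w+h)-\Psi(w)\le\frac1{2\pi}\int hS_\xi\,d\omega\quad(h\ge0). \tag{7}
$$

Let $X^\circ=(X_i^\theta-m_\theta)_{i=1}^n$. The tap $a_{\theta,j}$ wraps around the block for at most $|j|$ indices, so $\sum_i\|X^\circ_i-(\mathsf T_n(a_\theta)\xi_1^n)_i\|_4\le c$. Lemma A.1 and the change of variables $A=\mathsf T_n(a_\theta)$ give
$$
\big\|G\big(X^\circ,\mathsf T_n(w'/w_\theta)\big)-G_n(w')\big\|_2\le c, \tag{8}
$$
uniformly for $w'$ in a bounded set. Taking $w'=w_\theta$ and using (2), we obtain, locally uniformly in $\theta$,
$$
\psi(\theta)=\Psi(w_\theta),\qquad0\le n(\widehat L^n_\theta-L_\theta)\le\log n+c. \tag{9}
$$

Since $\frac12(w_{\theta+z}+w_{\theta-z})=w_\theta+O(|z|^2)$, convexity of $\Psi$ gives $\psi(\theta+z)+\psi(\theta-z)-2\psi(\theta)\ge-c|z|^2$. So $\psi$ is locally a convex function minus a quadratic. Call $\theta$ *regular* if
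$$
\psi(\theta+z)=\psi(\theta)+\nabla\psi(\theta)\cdot z+O(|z|^2)\quad\text{as }z\to0.
$$
By Alexandrov's theorem [20, §6.4], almost every $\theta$ is regular. At a regular $\theta$, with $h_j=\partial w_\theta/\partial\theta_j$, the Lipschitz property of $\Psi$ gives
$$
\Psi(w_\theta+th_j)=\psi(\theta)+t\,\partial_j\psi(\theta)+O(t^2). \tag{10}
$$

### C. Fluctuations of the gain

**Proposition 4.2.** Let $w\in\mathbb A_+$, and let $h\in\mathbb A$ be real-valued. Suppose that $\Psi(w+th)+\Psi(w-th)-2\Psi(w)=O(t^2)$ as $t\to0$. Then there is $t_0>0$ such that, for all $n$ and $0<|t|\le t_0$,
$$
\operatorname{sd}\big(G_n(w+th)-G_n(w)\big)\le c\big(1+\sqrt n\,|t|\log^2(1/|t|)\big).
$$

*Proof.* Choose $t_0\le1/4$ so that, for $|t|\le2t_0$, the hypothesis applies and $w+th$ stays in a bounded set. Define
$$
\Delta_n(t)=G_n(w+th)-G_n(w),
$$
$$
\Gamma_n(t)=\Delta_n(t)+\Delta_n(-t),\qquad\Pi_n(t)=\tfrac12\Delta_n(2t)-\Delta_n(t).
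$$
Let $\sigma_\Delta(t)$, $\sigma_\Gamma(t)$ and $\sigma_\Pi(t)$ be the corresponding numbers from Lemma 4.1.

By Lemma A.2, the variables $-\Gamma_n(t)/2$ and $-\Pi_n(\pm t)$ are subnormalized. So each term on the left of the identity
$$
\Gamma_n(t)+\Pi_n(t)+\Pi_n(-t)=\tfrac12\Gamma_n(2t)
$$
has a negative part that is bounded in $L^2$. It follows that each term has $L^2$ norm at most $\frac12\|\Gamma_n(2t)\|_2+c$.

Take $n=\lceil t^{-2}\rceil$. The hypothesis and Lemma 4.1 give $|\mathbb E\Gamma_n(2t)|\le c$, so $\|\Gamma_n(2t)\|_2\le\sqrt n\,\sigma_\Gamma(2t)+c$. Using Lemma 4.1 again and dividing by $\sqrt n$, we find
$$
\max\{\sigma_\Gamma(t),\sigma_\Pi(t)\}\le\tfrac12\sigma_\Gamma(2t)+c|t|.
$$
Thus $\sigma_\Gamma(t)/|t|\le\sigma_\Gamma(2t)/|2t|+c$. After $O(\log(1/|t|))$ doublings, $|t|$ lies in $(t_0,2t_0]$, where this ratio is bounded. Hence $\sigma_\Gamma(t)$ and $\sigma_\Pi(t)$ are at most $c|t|\log(1/|t|)$.

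The triangle inequality gives $\sigma_\Delta(t)\le\frac12\sigma_\Delta(2t)+\sigma_\Pi(t)$. The same iteration then yields $\sigma_\Delta(t)\le c|t|\log^2(1/|t|)$. Lemma 4.1 turns this into the stated bound for every $n$. ∎

### D. The reproduction of a good code

Fix $\theta\in\Theta\cap\Lambda_+$, and write $w=w_\theta$ and $m=m_\theta$. Fix a code with $\epsilon\le1$, where $\epsilon$ is as in Theorem 3.1. Put $Y^\circ=Y-m\mathbf 1$ and
$$
\Xi=\ell-\gamma_I(X^\circ,Y^\circ)+G(X^\circ,I).
$$
Then $\mathbb E\Xi=nL_\theta(C^n)-F^n_\theta\le n\epsilon^2$.

Let $W$ be positive definite, and let $\tau$ be any map on $\mathbb R^n$. The variable
$$
\gamma_W(X^\circ,\tau(Y^\circ))-G(X^\circ,W)-\ell
$$
is subnormalized. To see this, bound its exponential by the sum over all strings $s$, and apply (5) and Kraft's inequality. Taking $W=I$ and $\tau(y)=y$ shows that $-\Xi$ is subnormalized, so $\mathbb E|\Xi|\le n\epsilon^2+2$. In general, therefore,
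$$
\mathbb E\big[\gamma_W(X^\circ,\tau(Y^\circ))-\gamma_I(X^\circ,Y^\circ)-G(X^\circ,W)+G(X^\circ,I)\big]_+\le cn\epsilon^2. \tag{11}
$$

We apply (11) twice. First let $W=I$ and $\tau(y)=y-\bar y\mathbf1$. Then
$$
\gamma_I(x,\tau(y))-\gamma_I(x,y)=n\bar y^2-2n\bar x\bar y\ge\tfrac n2\bar y^2-2n\bar x^2.
$$
The covariances of the source are summable, so
$$
\mathbb E(\bar Y-m)^2\le c\epsilon^2. \tag{12}
$$

Next let $W=\mathsf T_n(w'/w)$ and $\tau(y)=W^{-1}y$. Then $\gamma_W(x,\tau(y))-\gamma_I(x,y)=y^T(I-W^{-1})y$. By (1), (8) and (12),
$$
\mathbb E\Big[\nu_Y(1-w/w')-\frac{G_n(w')-G_n(w)}n\Big]_+\le c\epsilon^2, \tag{13}
$$
uniformly for $w'$ in a bounded set. For each fixed $w'$, Lemma 4.1 now gives
$$
\mathbb E\big[\nu_Y(1-w/w')-\Psi(w')+\Psi(w)\big]_+\le c\epsilon. \tag{14}
$$
The choice $w'=2w$ shows that $\mathbb E\nu_Y(1)\le c$.

Suppose now that $\theta$ is regular and that $\epsilon$ is below a small constant. Take $w'=w\pm\epsilon h_j$ in (13). Then $1-w/w'=\pm\epsilon h_j/w+O(\epsilon^2)$. By (10), Lemma 4.1 and Proposition 4.2,
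$$
\Big\|\frac{G_n(w')-G_n(w)}n\mp\epsilon\,\partial_j\psi(\theta)\Big\|_2\le c\Big(\epsilon^2+\frac1n+\frac{\epsilon(\log n)^2}{\sqrt n}\Big)\le c\epsilon^2.
$$
Combining the two signs and dividing by $\epsilon$, we obtain
$$
\mathbb E\big|\nu_Y(\nabla\log w_\theta)-\nabla\psi(\theta)\big|\le c\epsilon. \tag{15}
$$

### E. Parameter estimation

Let $\mathcal N$ be the set of finite symmetric positive measures $\nu$ on the circle such that
$$
\nu(1-w/w')\le\Psi(w')-\Psi(w)\quad\text{for all }w'\in\mathbb A_+.
$$
It is weakly compact. We metrize weak convergence by the dual of the norm $\|f\|_{\mathrm{BL}}=\|f\|_\infty+\operatorname{Lip}(f)$.

Fix $\eta>0$. By compactness, there are finitely many of the defining inequalities, including the one for $2w$, and a positive slack, such that any symmetric positive measure satisfying them up to that slack lies within $\eta$ of $\mathcal N$. So (14) and Markov's inequality give
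$$
P_\theta\{\operatorname{dist}(\nu_Y,\mathcal N)\ge\eta\}\le c_\eta\epsilon. \tag{16}
$$

Let $\nu\in\mathcal N$. Apply the defining inequality to $w+t(w'-w)$, use convexity of $\Psi$, and let $t\downarrow0$. This gives
$$
\nu(w'/w-1)\le\Psi(w')-\Psi(w). \tag{17}
$$
There are three consequences.

- Taking $w'=w+h$ with $h\ge0$ and using (7) shows that $\nu$ is absolutely continuous.
- Taking $w'=tw$ with $t\downarrow0$ and using (7) shows that $\nu(1)\ge\psi(\theta)>0$.
- If $\theta$ is regular, then (10) gives $\nu(\nabla\log w_\theta)=\nabla\psi(\theta)$.

Put $\kappa(x)=x-1-\log x$. We claim that, for some $b>0$,
$$
\nu\big(\kappa(w_\vartheta/w)\big)+(m_\vartheta-m)^2\ge b|\vartheta-\theta|^2\qquad(\nu\in\mathcal N,\ \vartheta\in\Theta). \tag{18}
$$
Otherwise there is a sequence along which the ratio of the left side to $|\vartheta-\theta|^2$ tends to zero. Pass to a subsequence on which $\nu$, $\vartheta$ and $(\vartheta-\theta)/|\vartheta-\theta|$ converge, with limits $\nu^*$, $\vartheta^*$ and $e$.

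If $\vartheta^*\ne\theta$, then $m_{\vartheta^*}=m$, and $w_{\vartheta^*}=w$ holds $\nu^*$-almost everywhere. If $\vartheta^*=\theta$, then $e\cdot\nabla m_\theta=0$, and $e\cdot\nabla w_\theta=0$ holds $\nu^*$-almost everywhere. Since $\nu^*$ is nonzero and absolutely continuous, analyticity extends either identity to all frequencies. This contradicts Condition 3 and proves (18).

Write $z=\vartheta-\theta$. From (3), (17) and (18), for every $\nu\in\mathcal N$,
$$
J_Y(\vartheta)-J_Y(\theta)\le-b|z|^2+(\nu_Y-\nu)\big(\log(w_\vartheta/w)\big)+c|\bar Y-m|\,|z|.
$$
By Condition 2, $\|\log(w_\vartheta/w)-z\cdot\nabla\log w_\theta\|_{\mathrm{BL}}\le c_1|z|^2$ on $\Theta$. Take $\eta\le b/(2c_1)$, and suppose that some $\nu\in\mathcal N$ lies within $\eta$ of $\nu_Y$. Since $J_Y(\widehat\theta_n)\ge J_Y(\theta)$,
$$
\frac b2|\widehat\theta_n-\theta|\le\big|(\nu_Y-\nu)(\nabla\log w_\theta)\big|+c|\bar Y-m|. \tag{19}
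$$
The first term on the right is at most $c\eta$, and $\eta$ is arbitrary. With (12) and (16), this proves Theorem 3.1(a).

At a regular $\theta$, the first term is the quantity bounded in (15). So (12), (15), (16) and Markov's inequality give
$$
P_\theta\{|\widehat\theta_n-\theta|>u\epsilon\}\le c\epsilon+c/u
$$
when $\epsilon$ is below a small constant. The probability is zero unless $u\epsilon<\operatorname{diam}\Theta$. In that case $\epsilon\le c/u$, and the bound follows for small $\epsilon$. For larger $\epsilon$ the number $u$ is bounded, and the claim is trivial. This proves Theorem 3.1(b). ∎

### F. The converse

Put $\delta_n=(\log n)^3/\sqrt n$. Let $\mathcal S_\theta$ be the set of strings $s$ with $|\widehat\theta_n(\varphi(s))-\theta|\le\delta_n$, and put $q_n(\theta)=\sum_{s\in\mathcal S_\theta}e^{-\ell(s)}$. Kraft's inequality gives $\int q_n(\theta)\,d\theta\le c\delta_n^k$. Hence
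$$
E_n=\{\theta:q_n(\theta)>\delta_n^k\log n\}
$$
has measure at most $c/\log n$.

Fix a regular $\theta\in\Theta$, and suppose that $\theta\in B_n\setminus E_n$ for some large $n$. By (9), $\epsilon\le2(\log n)^2/\sqrt n$. Theorem 3.1(b) then shows that the encoder selects a string of $\mathcal S_\theta$ with probability $p\ge1-c/\log n$.

Build a code for $P_\theta$ with the same reproductions, as follows. One flag bit indicates whether $s\in\mathcal S_\theta$. Strings outside $\mathcal S_\theta$ are kept. Strings inside are replaced by a prefix code with lengths at most $\ell(s)+\log q_n(\theta)+\log2$, which Kraft's inequality permits. The distortion is unchanged, so
$$
r_\theta(C^n)\ge p\log\frac1{q_n(\theta)}-2\log2\ge\frac k2\log n-(3k+1)\log\log n-c.
$$
For large $n$ this contradicts $\theta\in B_n$.

Thus the indicator of $B_n\setminus E_n$ tends to zero almost everywhere on $\Theta$. These sets are measurable, since $\widehat L^n_\theta$ is an infimum of continuous functions of $\theta$. Dominated convergence proves the first statement of Theorem 3.2(a), and Fatou's lemma gives the second. ∎

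### G. Construction of the code

For each $\vartheta\in\Lambda$, choose a zero-memory code $C_\vartheta$ with $nL_\vartheta(C_\vartheta)\le n\widehat L^n_\vartheta+1$. Put $\delta=(n\log n)^{-1/2}$. The code $C^n_*$ describes a point $\vartheta\in\Lambda\cap\delta\mathbb Z^k$ in at most $k\log(1/\delta)+|\vartheta|+c$ nats, and then sends a string of $C_\vartheta$. Its encoder minimizes the total cost.

Drive all the sources by the same $\xi$. Let $(\ell_\vartheta,Y_\vartheta)$ be the output of $C_\vartheta$ on the block $X^\vartheta$, and define
$$
A_\vartheta(\zeta)=\mathbb E\{\ell_\vartheta+|X^\zeta-Y_\vartheta|^2\}.
$$
This is at least the cost of the codebook of $C_\vartheta$ on $P_\zeta$, so $A_\vartheta(\zeta)\ge n\widehat L_\zeta^n\ge nL_\zeta$. By (9), $A_\vartheta(\vartheta)\le nL_\vartheta+c\log n$. For $\vartheta$ and $\zeta$ near a fixed $\theta$ we have $\mathbb E|X^\zeta-Y_\vartheta|^2\le cn$. By Condition 2, the Hessian of $A_\vartheta$ is then bounded by $cn$.

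Let $\theta$ be regular, so that $L_\zeta=\operatorname{Var}_\zeta(X_0)-\psi(\zeta)$ also has a first-order expansion at $\theta$ with quadratic error. Let $\vartheta$ be a grid point within $\sqrt k\,\delta$ of $\theta$. For $\beta\in\{\theta,\vartheta\}$, put
$$
\tilde A_\beta(\zeta)=A_\beta(\zeta)-nL_\theta-n\nabla L_\theta\cdot(\zeta-\theta).
$$
This function is at most $c\log n$ at $\beta$. It is at least $-c\log n$ on the ball of radius $\sqrt{\log n/n}$ about $\beta$. Its Hessian is $O(n)$, so Taylor's formula gives $|\nabla\tilde A_\beta(\beta)|\le c\sqrt{n\log n}$. Therefore $|\tilde A_\beta(\theta)-\tilde A_\beta(\vartheta)|\le c$ for both values of $\beta$, and
$$
A_\vartheta(\theta)-A_\theta(\theta)\le A_\vartheta(\vartheta)-A_\theta(\vartheta)+c\le c+1.
$$
Hence $r_\theta(C_*^n)\le k\log(1/\delta)+c$, which is Theorem 3.2(b). ∎

*Remark.* The error in Theorem 3.1(b) is optimal up to logarithmic factors. For small $d=|\vartheta-\theta|\ge\sqrt{\log n/n}$, the same argument on a ball of radius $d$ gives $A_\vartheta(\theta)\le nL_\theta+cnd^2$. An encoder for $P_\theta$ can sample the string of $C_\vartheta$ from its conditional law given $X^\theta$. The resulting code is within $O(d^2)$ of the Shannon limit, and its output has the same law as that of a nearly optimal code for $P_\vartheta$.

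## V. Proof of Theorem 3.3

Again take $\lambda=1$. For a finite set $A\subset\mathbb Z$, write $K(x_A,y_A)=\prod_{i\in A}K(x_i,y_i)$.

### A. Optimal laws are nearly optimal on every block

By (4) and the subadditivity of conditional entropy, any $j$ consecutive $N$-blocks $\mathcal I_1,\ldots,\mathcal I_j$ in $[1,n]$ satisfy
$$
I(X_1^n;Y_1^n)\ge\sum_{i=1}^jI(X_{\mathcal I_i};Y_{\mathcal I_i})-jc_0.
$$
Hence every optimal $\pi$ satisfies, for all $N$,
$$
I(X_1^N;Y_1^N)+N\,\mathbb E\rho(X_0,Y_0)\le NL_P+c_0\le F^N_P+c_0. \tag{20}
$$

Given codes with $L_P(C^n)\to L_P$, let $\widehat\pi_n$ be the empirical process of the periodic extension of $(X_1^n,Y_1^n)$. Average the block inequality over the $N$ possible alignments. Then use $\mathbb E\ell\ge I(X_1^n;Y_1^n)$ and the convexity of mutual information in the channel. It follows, as in [7], that every limit point of $\mathbb E\widehat\pi_n$ satisfies (20) and is optimal. In particular, optimal laws exist.

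### B. A limiting dual variable

For an interval $\mathcal I$, take $Q$ from Lemma 2.1 and put $u_{\mathcal I}(x)=\log P(x_{\mathcal I})-\log Z_Q(x_{\mathcal I})$. For each $y$, the function $e^{u_{\mathcal I}(x)}K(x_{\mathcal I},y_{\mathcal I})$ sums to at most one over $x_{\mathcal I}$. For optimal $\pi$, inequality (20) says that
$$
\mathbb E_\pi\log\frac{\pi(X_{\mathcal I}|Y_{\mathcal I})}{e^{u_{\mathcal I}(X)}K(X_{\mathcal I},Y_{\mathcal I})}\le c_0. \tag{21}
$$

Identify the source alphabet with a cyclic group. For a finitely supported sequence $z$, put $\chi^{\mathcal I}_z(x)=u_{\mathcal I}(x+z)-u_{\mathcal I}(x)$. By (4) and the boundedness of $\rho$, this is bounded by a constant times the size of the support of $z$. The same bound holds for the logarithm of the density of $X+z$ with respect to $P$.

Average $\chi_z^{\mathcal I}$ over the $N$ intervals of length $N$ that contain $0$. Along a subsequence, these averages converge weak* in $L^\infty(P)$ for every $z$. The limit $\chi_z$ does not depend on $\pi$, is covariant under shifts, and satisfies
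$$
\chi_{z+z'}(x)=\chi_z(x+z')+\chi_{z'}(x)\quad\text{a.e.} \tag{22}
$$

For a finite set $A$, define
$$
\Phi_A(\chi)=\log\sum_{z\text{ supported in }A}e^{\chi_z(X)}\frac{K(X_A+z_A,Y_A)}{K(X_A,Y_A)}.
$$
If $A\subset\mathcal I$, split (21) by the chain rule and discard the nonnegative contribution of $X_{\mathcal I\setminus A}$. This gives
$$
\mathbb E_\pi\Phi_A(\chi^{\mathcal I})\le H_\pi(X_A|X_{\mathcal I\setminus A},Y_{\mathcal I})+c_0.
$$
The map $\chi\mapsto\mathbb E_\pi\Phi_A(\chi)$ is convex and norm-continuous on a finite power of $L^2(P)$, hence weakly lower semicontinuous. As $N\to\infty$, all but a vanishing fraction of the intervals contain any given finite set. By martingale convergence,
$$
\mathbb E_\pi\Phi_A(\chi)\le H_\pi(X_A|X_{A^c},Y)+c_0\quad\text{for every finite }A. \tag{23}
$$

### C. Uniqueness

We now remove the constant from (23). Fix an interval $B$, take $A=\bigcup_{j=1}^T(B+jM)$, and let $M\to\infty$ with $T$ fixed.

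Write $z=z_1+\cdots+z_T$ according to these blocks. By (22), $\chi_z(x)=\sum_j\chi_{z_j}(x+z_1+\cdots+z_{j-1})$. Each $\chi_{z_j}$ is a shift of one of finitely many bounded functions. Approximate these in $L^1(P)$ by functions of finitely many coordinates. For large $M$ the approximants do not depend on the other blocks, and the modified sequences have uniformly bounded densities. Hence $\|\chi_z-\sum_j\chi_{z_j}\|_1\to0$, and so $\mathbb E_\pi\Phi_A(\chi)\to T\,\mathbb E_\pi\Phi_B(\chi)$.

Subadditivity and martingale convergence give
$$
\limsup_{M\to\infty}H_\pi(X_A|X_{A^c},Y)\le T\,H_\pi(X_B|X_{B^c},Y).
$$
Dividing (23) by $T$ and letting $T\to\infty$, we obtain
$$
\mathbb E_\pi\Phi_B(\chi)\le H_\pi(X_B|X_{B^c},Y). \tag{24}
$$

By (22), for almost every $x_{B^c}$ there is a positive function $\mu$, not depending on $\pi$, with $e^{\chi_z(x)}=\mu(x_B+z_B)/\mu(x_B)$. Thus $e^{-\Phi_B}$ is the conditional probability mass function of $x_B$ proportional to $\mu(x_B)K(x_B,y_B)$. By (24), its cross-entropy does not exceed the conditional entropy, so it equals $\pi(x_B|x_{B^c},y)$. Therefore
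$$
\pi(x_B,y_B|x_{B^c})=\mu(x_B)K(x_B,y_B)\,q(y_B)
$$
for some function $q$ that depends on $x_{B^c}$. Summing over $y_B$ gives
$$
\sum_{y_B}K(x_B,y_B)q(y_B)=P(x_B|x_{B^c})/\mu(x_B).
$$
Tensor powers of $K$ have linearly independent columns, so this system determines $q$. All optimal laws therefore agree on $B$. Since $B$ is arbitrary, the optimal law $\pi^*$ is unique.

### D. Convergence of the empirical distribution

Condition (4) makes $P$ ergodic. Suppose that $\pi^*$ is the midpoint of two stationary laws. Both then have first marginal $P$. Both are optimal, because entropy rates are affine and $L_P$ is the minimum. So they coincide, and $\pi^*$ is ergodic.

Every subsequential limit in distribution of $\widehat\pi_n$ is a random stationary law with mean $\pi^*$. Since $\pi^*$ is an extreme point, this limit equals $\pi^*$ almost surely. ∎

## VI. Examples

### A. Memoryless sources

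Let $X_i=m+\sigma\xi_i$, where $\xi$ is i.i.d. with zero mean, unit variance and finite fourth moment. Conditions 1–3 hold with $k=2$, and the price of universality is $\log n$ to first order whenever $\sigma^2>\lambda/2$. This includes $\xi_i=\pm1$, for which the family has no Fisher information and fails the smoothness condition of [4].

### B. ARMA sources

Let $a_\theta(\omega)=\sigma\,b(e^{-i\omega})/\phi(e^{-i\omega})$ with $\sigma>0$. Here $\phi$ and $b$ are coprime real polynomials of degrees exactly $p$ and $q$, with constant term one and no zeros in the closed unit disk. Together with the mean, there are $k=p+q+2$ parameters. Condition 2 and analyticity are immediate.

The function $\log a_\theta$ extends analytically to the disk and is real at the origin. So it is determined by its real part $\frac12\log w_\theta$, and the same is true of its derivatives in $\theta$. Coprimality then gives Condition 3. The price of universality on $\Lambda_+$ is thus $\frac{p+q+2}2\log n$ to first order, for every driving process that satisfies Condition 1.

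For Gaussian $\xi$, write $S_\theta=w_\theta S_\xi$. Reverse water-filling gives
$$
\nabla\psi(\theta)=\frac1{2\pi}\int(S_\theta-\lambda/2)_+\nabla\log w_\theta\,d\omega.
$$
This is locally Lipschitz, so every $\theta$ is regular. In this case (3) fits the periodogram to the part of the spectrum above the water level.

### C. Markov and hidden Markov sources

Condition (4) holds for finite-alphabet Markov chains of any order with positive transition probabilities. It also holds for the hidden Markov processes of [4] with a finite output alphabet, because each transition probability is within a constant factor of the stationary probability of its target state.

For Hamming distortion, $K=(1-e^{-1/\lambda})I+e^{-1/\lambda}\mathbf1\mathbf1^T$ is nonsingular for every $\lambda$. So Theorem 3.3 applies on both sides of Gray's critical distortion. In particular, each slope corresponds to a single distortion. The rate-distortion function of these sources is therefore strictly convex wherever it is positive.

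## VII. Conclusions and future directions

For linear filter families under squared error, every good lossy code identifies the source at nearly the parametric rate. Universality consequently costs $(k/2)\log n$ nats per block, as it does in lossless coding. Three questions remain open.

- We have not determined the price of universality for finite-alphabet Markov sources at all distortion levels. Theorem 3.3 shows that good codes reveal the optimal reproduction process. It gives no rate of convergence, and it does not say when that process determines the source.
- Our estimator uses second-order statistics of a scalar process. Phase parameters, nonlinear models and vector sources require further ideas.
- The upper and lower bounds in Theorem 3.2 differ by a term of order $\log\log n$.

## Appendix: Properties of the gain

**Lemma A.1.** Let $U$ and $U'$ be random vectors in $\mathbb R^n$ on one probability space, with $\|U_i\|_4,\|U_i'\|_4\le M$. Let $W$ and $W'$ be symmetric, with eigenvalues at least $1/M$ and absolute row sums at most $M$. Then
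$$
\|G(U,W)-G(U',W')\|_2\le c_M\Big(1+\sum_{i,j}|W_{ij}-W'_{ij}|+\sum_i\|U_i-U_i'\|_4\Big),
$$
$$
|\mathbb EG(U,W)-\mathbb EG(U,W')|\le c_M\,n\,\|W-W'\|_{\mathrm{op}}.
$$

*Proof.* Write $G=G(U,W)$ and $G'=G(U',W')$. Given $(U,U')$, draw $V$ from the optimal test channel $e^{\gamma_W(U,v)-G}Q(dv)$. For fixed $z$,
$$
\gamma_W(u,v+z)-\gamma_W(u,v)=2z^TW(u-v)-z^TWz.
$$
So (5) gives
$$
\mathbb E\,e^{2z^TW(U-V)-z^TWz}=\int Q(dv)\,\mathbb E\,e^{\gamma_W(U,v+z)-G}\le1.
$$
The second-order form of this inequality appears in Rose [21]. It shows that each $U_i-V_i$ is sub-Gaussian with variance parameter at most $M/2$. Hence $\|V_i\|_4\le c_M$.

In the same way, (5) for $(U',W')$ shows that
$$
Z=G-G'+\gamma_{W'}(U',V)-\gamma_W(U,V)
$$
is subnormalized. Moreover,
$$
G-G'=Z+(2U-V)^T(W-W')V+2(U-U')^TW'V.
$$
Hölder's inequality, applied term by term, bounds $\|(G-G')_+\|_2$ as claimed. Exchanging the two pairs bounds the negative part. For the second inequality, use this $V$ in (6) for $W'$, and then exchange $W$ and $W'$. ∎

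**Lemma A.2.** If $W=\frac12(W_0+W_1)$, then $G(U,W)-\frac12G(U,W_0)-\frac12G(U,W_1)$ is subnormalized.

*Proof.* Let $Q$ be optimal for $(U,W)$. Since $\gamma_W$ is linear in $W$, the expected exponential equals
$$
\int Q(dv)\,\mathbb E\prod_{j=0}^1\exp\tfrac12\{\gamma_{W_j}(U,v)-G(U,W_j)\}.
$$
This is at most one by the Cauchy–Schwarz inequality and (5). ∎

## References

[1] J. Rissanen, "Universal coding, information, prediction, and estimation," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[2] P. A. Chou, M. Effros and R. M. Gray, "A vector quantization approach to universal noiseless coding and quantization," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[3] M. Raginsky, "Joint fixed-rate universal lossy coding and identification of continuous-alphabet memoryless sources," arXiv:cs/0512015.

[4] M. Raginsky, "Joint universal lossy coding and identification of stationary mixing sources with general alphabets," arXiv:0901.1904.

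[5] N. Merhav, "A comment on 'A rate of convergence result for a universal D-semifaithful code'," *IEEE Trans. Inf. Theory*, vol. 41, 1995.

[6] A. Mahmood and A. B. Wagner, "Minimax rate-distortion," arXiv:2202.04481.

[7] T. Weissman and E. Ordentlich, "The empirical distribution of rate-constrained source codes," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[8] R. M. Gray, "Information rates of autoregressive processes," *IEEE Trans. Inf. Theory*, vol. 16, 1970.

[9] B. Krishnamachari, "A block hierarchy for rate-distortion and dispersion of binary Markov sources," arXiv:2603.07435.

[10] G. Flamich, S. Hill, F. Alajaji and T. Linder, "Functional information, optimal channel simulation and lossy source coding," arXiv:2611.20279.

[11] Y. Fan, "Exact redundancy under average and almost-sure distortion constraints," arXiv:2611.19729.

[12] I. Csiszár, "On an extremum problem of information theory," *Studia Sci. Math. Hungar.*, vol. 9, 1974.

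[13] I. Kontoyiannis, "Pointwise redundancy in lossy data compression and universal lossy data compression," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[14] A. D. Wyner and J. Ziv, "Bounds on the rate-distortion function for stationary sources with memory," *IEEE Trans. Inf. Theory*, vol. 17, 1971.

[15] O. E. Lanford and D. Ruelle, "Observables at infinity and states with short range correlations in statistical mechanics," *Comm. Math. Phys.*, vol. 13, 1969.

[16] M. Aizenman and J. Wehr, "Rounding effects of quenched randomness on first-order phase transitions," *Comm. Math. Phys.*, vol. 130, 1990.

[17] T. Berger, *Rate Distortion Theory*. Prentice-Hall, 1971.

[18] C. T. Li and A. El Gamal, "Strong functional representation lemma and applications to coding theorems," *IEEE Trans. Inf. Theory*, vol. 64, 2018.

[19] H. C. P. Berbee, *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, 1979.

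[20] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*. CRC Press, 1992.

[21] K. Rose, "A mapping approach to rate-distortion computation and analysis," *IEEE Trans. Inf. Theory*, vol. 40, 1994.
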